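\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Singularity links and complete intersection covers]
{Every singularity link is covered by a complete intersection link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the link of any normal complex surface singularity is
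finitely covered by the link of an isolated complete intersection
singularity in $\C^7$. If the resolution graph is a tree, for example if
the link is a rational homology sphere, the cover can be chosen to be the
link of a double point $z^2=g(x,y)$. To prove the general case we
construct families of complete intersection curves whose reduction covers
a given weighted graph.
\end{abstract}
\maketitle

\section{Introduction}

The link of a normal complex surface singularity is an oriented graph
manifold, and the manifolds that occur are the boundaries of connected
negative definite plumbings. It is much harder to say which of them are
links of hypersurfaces or of complete intersections. A finite cover of a
link extends to a cover of the singularity that is ramified only at the
singular point, and complete intersections often appear after passing to
such a cover.

The first general result of this kind is due to Neumann \cite{N83}. The
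universal abelian cover of a weighted homogeneous singularity with
rational homology sphere link is a Brieskorn complete intersection.
Neumann and Wahl \cite{NW03} conjectured that the universal abelian cover
is a complete intersection for every $\Q$-Gorenstein singularity with such
a link, and they proved this for quotient-cusps. In \cite{NW05} they
constructed complete intersection covers for the resolution graphs that
satisfy the semigroup and congruence conditions. Okuma \cite{Ok} proved
the conjecture for rational and minimally elliptic singularities. In
general the conjecture is false \cite{LMN,St}. For graphs with cycles
less is known. Every cusp is covered by a hypersurface cusp
\cite[Proposition 4.1]{NW03}, but some cusps have no Galois cover by a
complete intersection \cite{An}.

These results leave open the topological problem behind the conjecture:
is every singularity link finitely covered by the link of a complete
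intersection? We show that the answer is yes. We begin with trees, where
no semigroup or congruence condition is needed and one equation is enough.
All coverings of $3$-manifolds below are unbranched and preserve
orientation, and we count a smooth point as a hypersurface singularity.

\begin{mainthm}\label{thm1}
Let $M$ be the link of a normal surface singularity whose minimal good
resolution graph is a tree, with curves of any genus. Then $M$ is finitely
covered by the link of an isolated hypersurface singularity $z^2=g(x,y)$.
In particular this holds if $M$ is a rational homology sphere.
\end{mainthm}

For arbitrary graphs we use five equations, however large the graph is.

\begin{mainthm}\label{thm2}
The link of any normal surface singularity is finitely covered by the link
of an isolated complete intersection singularity in $\C^7$.
\end{mainthm}

Both theorems are topological. The covering cannot always be Galois, by
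\cite{An}, and we do not claim that a given analytic structure on the cone
over $M$ lifts to a complete intersection. We do not know whether
Theorem~\ref{thm2} holds with hypersurfaces.

In Section~\ref{pre} we define weighted graphs and their coverings. In
Section~\ref{cov} we show that it suffices to find a complete intersection
whose weighted graph covers that of $M$, because one double cover then
corrects all the genera. Theorem~\ref{thm1} follows in
Section~\ref{proof1}. In Section~\ref{fam} we construct families of
complete intersection curves. The difficulty is that a complete
intersection containing a given curve has a residual component, which
meets all the other components. We force all these intersections into one
point, and in Section~\ref{proof2} we choose the singularity at that point
so that the whole configuration covers the given graph.

\section{Preliminaries on Weighted Graphs}\label{pre}

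\begin{defn}
A \emph{weighted graph} $G$ is a finite connected graph without loops,
with a weight $c_f\in\Q_{>0}$ on each edge $f$ and a weight $k_a\in\Q$ on
each vertex $a$. Multiple edges are allowed. Its matrix $Q_G$ and its
\emph{masses} $\kappa_a$ are given by
\[
(Q_Gy)_a=k_ay_a-\sum_{f=ab}c_fy_b,\qquad \kappa_a=k_a-\sum_{f=ab}c_f,
\]
where the sums are over the edges at $a$. We call $G$ \emph{definite} if
$Q_G$ is positive definite.
\end{defn}

We use two standard facts about such matrices. If some positive vector $y$
has $Q_Gy\geq0$ and $Q_Gy\neq0$, then $G$ is definite. If $G$ is definite,
then all entries of $Q_G^{-1}$ are positive. We write $\one_a$ for the
basis vector of a vertex $a$.

\begin{defn}
A \emph{covering} of weighted graphs is a map $\phi\colon G'\to G$, taking
vertices to vertices and edges to edges, together with positive rational
numbers $u_a$ (the \emph{scale}) and $d_a$ (the \emph{degree}) at the
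vertices of $G'$, such that
\begin{equation}\label{covering}
\sum_{f=ab,\ \phi(f)=e}\frac{c_f}{u_au_b}=d_ac_e,\qquad
\frac{k_a}{u_a^2}=d_ak_{\phi(a)}
\end{equation}
for every vertex $a$ of $G'$ and every edge $e$ at $\phi(a)$. A covering
with all $u_a=1$ is called a \emph{splitting}.
\end{defn}

So in a splitting the vertex $a$ carries the same multiple $d_a$ of the
mass and of each edge weight at $\phi(a)$. A composition of coverings is a
covering, with scales and degrees multiplied. For a function $y$ on the
vertices of $G$, \eqref{covering} gives
\begin{equation}\label{pullback}
\bigl(Q_{G'}((y\circ\phi)/u)\bigr)_a=d_au_a(Q_Gy)_{\phi(a)}.
\end{equation}
The definition is modelled on the behaviour of the decomposition matrix of
\cite{N97} in finite covers.

We now recall the structure of a singularity link $M$ from
\cite{N81,N97}. A \emph{node} of the minimal good resolution graph is a
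vertex of positive genus or of valence at least $3$. If there is no node,
then $M$ is a lens space or the link of a cusp. Otherwise $M$ is a union
of Seifert pieces $M_v$ over oriented orbifolds $O_v$, one for each node,
with a torus $T_e$ for each string $e$ joining two nodes. If $M$ is not
covered by a torus bundle, this is its JSJ decomposition.

Orient the fiber $h_v$ of $M_v$ as a meridian of the exceptional curve,
and orient the boundary circles of $O_v$ as loops around the punctures. If
$e$ joins $v$ and $w$, then $h_w\in H_1(T_e)$ projects to $\partial O_v$
with a degree $p_e>0$, the intersection number of the two fibers. Let
$-k_v$ be the rational Euler number of $M_v$ relative to the neighbouring
fibers. If $\partial M_v\neq\emptyset$, then $h_v\neq0$ in $H_1(M_v;\Q)$
and
\begin{equation}\label{relation}
\sum_{e=vw}\frac{h_w}{p_e}=k_vh_v\quad\text{in }H_1(M_v;\Q).
\end{equation}
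If no piece is glued to itself, the numbers $c_e=1/p_e$ and $k_v$ define a
definite weighted graph $\Gamma(M)$. A piece with boundary has
$\chi(O_v)\leq0$. Equality holds only when $O_v$ is the disk $D^2(2,2)$
with two cone points of order $2$, and then $v$ is a leaf of $\Gamma(M)$.

\begin{defn}
A reduced Cartier divisor $E$ on a normal surface $Y$ is \emph{nodal} if
its components are smooth and at each singular point $f$ of $E$ the pair
$(Y,E)$ is isomorphic to $(\{xy=t^{\ell_f}\},\{t=0\})$ for some
$\ell_f\geq1$. The \emph{weight} of this point is $1/\ell_f$. A
\emph{nodal model} of a normal surface germ $(X,0)$ is a modification
$\widetilde X\to X$, an isomorphism outside $0$, whose reduced exceptional
curve $E=\bigcup E_a$ is nodal. Its weighted graph is the dual graph of
$E$ with $c_f=1/\ell_f$ and $k_a=-E_a^2$, so that $\kappa_a=-E\cdot E_a$.
\end{defn}

A nodal model decomposes the link into circle bundles over the surfaces
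$\Sigma_a$ obtained by removing disks around the singular points of $E$
from $E_a$. The fiber intersection numbers are the $\ell_f$, the Euler
numbers are the $-k_a$, and \eqref{relation} holds.

Our first examples are models of a smooth point. Let $A$ be a definite
weighted tree with a root $o$. Put
\[
\alpha=(Q_A^{-1})_{oo},\qquad w=\alpha^{-1}Q_A^{-1}\one_o,
\]
so that $w>0$ and $w_o=1$. Choose $N\geq1$ such that
$\ell_{ab}=N/(\alpha c_{ab}w_aw_b)$ is an integer for every edge $ab$. Let
$T$ be the union of $N$ copies of $A$, identified at $o$. Blow up the
origin of $\C^2$ and call the exceptional curve $E_o$. For each edge $ab$
of $T$, with $a$ nearer to the root, blow up a general point of $E_a$,
then a general point of the new curve, and so on, $\ell_{ab}$ times in
all. Call the last curve $E_b$. Let $\sigma$ be the composition of all
these blow-ups.

\begin{lemma}\label{tree}
Contracting the exceptional curves of $\sigma$ other than the $E_a$ gives
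a nodal model of $(\C^2,0)$ with graph $T$. The natural map $T\to A$ is a
covering with scale $w$ and degrees $d_o=\alpha$ and $d_a=\alpha/N$ for
$a\neq o$.
\end{lemma}

\begin{proof}
Only smooth points of the exceptional divisor are blown up, so the maximal
ideal pulls back to the ideal of the reduced exceptional divisor. The
contracted curves form strings of $\ell_{ab}-1$ curves of
self-intersection $-2$. So we get a nodal model with edge weights
$1/\ell_{ab}$ and mass vector $\one_o$. The first equation of
\eqref{covering} is the definition of $\ell_{ab}$. Since
$Q_Aw=\one_o/\alpha$, the weight in $T$ of a vertex over $a$ is
\[
(\one_o)_a+d_aw_a\sum_bc_{ab}w_b=d_ak_aw_a^2,
\]
which is the second equation.
\end{proof}

\section{Constructing a covering from a weighted graph}\label{cov}

We need two results on coverings of surfaces.
\begin{itemize}
\item[(S1)] A closed oriented hyperbolic $2$-orbifold, whose cone orders
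have least common multiple $L$, is covered by a connected surface with any
degree divisible by $2L$ \cite{EEK}.
\item[(S2)] Let $\Sigma$ be a compact connected oriented surface of
positive genus, and give a partition of $b$ for each boundary circle.
There is a connected $b$-fold cover with these boundary degrees if and
only if the total number of parts has the parity of $b\chi(\Sigma)$
\cite[Lemma 3.2]{N01}.
\end{itemize}
We build the covering piece by piece and control the gluing by fibers and
Euler numbers. This method is used in \cite{N97,N01}, and for universal
abelian covers in \cite[Section 6]{Pe}.

\begin{prop}\label{double}
Let $M$ be a singularity link for which $\Gamma(M)$ is defined. Let
$(X,0)$ be an isolated complete intersection surface singularity with a
nodal model whose weighted graph covers $\Gamma(M)$. Assume one of the
following.
\begin{enumerate}
\item[(a)] $\chi(O_v)<0$ for all $v$.
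\item[(b)] $X=\C^2$, and for each $v$ either $\chi(O_v)<0$, or
$O_v=D^2(2,2)$ and all vertices over $v$ are leaves.
\end{enumerate}
Then there is a function $g$ on $X$ such that
$X'=\{z^2=g\}\subset X\times\C$ has an isolated singularity and its link
covers $M$.
\end{prop}

\begin{proof}
Let $\widetilde X$ be the model and $(\phi,u,d)$ the covering. We write
$v=\phi(a)$ and $w=\phi(b)$. Throughout, $\lambda$ is a large and
sufficiently divisible integer.

Both $X$ and $\widetilde X$ are Gorenstein. So $K_{\widetilde X}+E$ is
linearly equivalent to a Cartier divisor $P$ supported on $E$, and
$P\cdot E_a=-\chi(\Sigma_a)$ by adjunction. Let $\Theta$ be the rational
cycle on $E$ with $\Theta\cdot E_a=-u_ad_a\chi(O_v)$, and put
$W=\lambda\Theta-P$. Then $W$ is Cartier and $W\cdot E_a>0$ for all $a$.
Indeed, if $\chi(O_v)=0$, then $\Sigma_a$ is a disk and $W\cdot E_a=1$.
The bundle $\OO(2W)$ is generated by its sections. In case (a) this holds
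because $\Theta$ is relatively ample. In case (b) it holds for every
relatively nef line bundle \cite[Theorem 12.1]{Li}.

A general section is a function $g$ on $X$ with divisor $-2W+B$ on
$\widetilde X$, where $B$ is smooth and meets $E$ transversally at smooth
points. So $X'$ has an isolated singularity. The double cover of
$\widetilde X$ branched along $B$ is a nodal model of $X'$. Each $E_a$ has
connected preimage, with self-intersection $-2k_a$. Each singular point
$f$ of $E$ has two preimages, with the same $\ell_f$. So the link $M'$ of
$X'$ is a union of circle bundles $M'_a$ over surfaces $\Sigma'_a$, and
\begin{equation}\label{chi}
\chi(\Sigma'_a)=-2P\cdot E_a-2W\cdot E_a=b_a\chi(O_v),
\qquad\text{where } b_a=2\lambda u_ad_a .
\end{equation}
Put $n_a=\lambda/u_a$. By \eqref{covering},
\begin{equation}\label{euler}
2k_an_a=b_ak_v.
\end{equation}
We will cover $M_v$ by $M'_a$ with degree $b_a$ on the base and degree
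$n_a$ on the fiber.

If $\Gamma(M)$ has no edges, then (S1) and \eqref{chi} give a covering
$\Sigma'_a\to O_v$ of degree $b_a$. The pullback of $M$ is a circle bundle
with Euler number $-b_ak_v$, and by \eqref{euler} its fiberwise
$n_a$-fold cover is $M'$. From now on we assume that there are edges.

\emph{The tori.} Let $T'$ be one of the two tori of $M'$ over an edge
$f=ab$, and let $e=\phi(f)$. Define $H_1(T')\to H_1(T_e)$ by
$h_a\mapsto n_ah_v$ and $h_b\mapsto n_bh_w$. This is defined over $\Z$
because $\ell_f$ divides $n_a$ and $n_b$, so it comes from a covering
$T'\to T_e$. The induced map from the boundary circle of $\Sigma'_a$ to
that of $O_v$ has degree $n_bp_e/\ell_f$. For fixed $a$ and $e$ these
degrees add up to
\begin{equation}\label{sum}
2\lambda p_e\sum_{f=ab,\ \phi(f)=e}\frac{c_f}{u_b}=b_a .
\end{equation}

\emph{The bases.} Suppose that $\chi(O_v)<0$. Cap each boundary circle by
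a disk with a cone point of order $L$, where $L$ is a multiple of all cone
orders and is so large that the closed orbifold is hyperbolic. By (S1) we
get a covering $\Sigma^0\to O_v$ of degree $2L$. Here $\Sigma^0$ has
positive genus, and each boundary circle of $O_v$ has two lifts, each of
degree $L$. For each edge $f$ at $a$, assign the two corresponding
boundary circles of $\Sigma'_a$ to the two different lifts, and give both
the degree $n_bp_e/(\ell_fL)$. This is an integer by the choice of
$\lambda$. By \eqref{sum} we get a partition of $b_a/2L$ for each boundary
circle of $\Sigma^0$. By \eqref{chi} we have
$\chi(\Sigma'_a)=(b_a/2L)\chi(\Sigma^0)$, so the parity condition of (S2)
holds. The cover given by (S2) has the same Euler characteristic and the
same number of boundary circles as $\Sigma'_a$. So we have a covering
$\Sigma'_a\to O_v$ with the required boundary degrees.

If $O_v=D^2(2,2)$, then $\Sigma'_a$ is an annulus and both required
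degrees are $b_a/2$. We take a cyclic cover of the annulus that double
covers $O_v$.

\emph{The pieces.} The pullback of $M_v$ to $\Sigma'_a$ is a trivial
circle bundle covering $M_v$, and the maps of tori lift to it. Choose a
section of this bundle and one of $M'_a$, with boundary curves $\bar s_i$
and $s_i$. The lifted maps send $s_i$ to $\bar s_i+\nu_ih_v$ for some
integers $\nu_i$. They extend to a map
$(x,\theta)\mapsto(x,n_a\theta+\psi(x))$, with
$\psi\colon\Sigma'_a\to S^1$, exactly when $\sum\nu_i=0$.

On the $i$-th torus write $h_b=\ell_fs_i+q_ih_a$. Then
$\sum q_i/\ell_f=2k_a$ by \eqref{relation} for $M'_a$. So the sum of the
images of the $s_i$ in $H_1(M_v;\Q)$ is
\[
\sum_i\frac{n_bh_w-q_in_ah_v}{\ell_f}
=b_a\sum_{e=vw}\frac{h_w}{p_e}-2k_an_ah_v=0,
\]
by \eqref{sum}, \eqref{relation} and \eqref{euler}. This sum also equals
$(\sum\nu_i)h_v$, so $\sum\nu_i=0$. The coverings $M'_a\to M_v$ preserve
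the orientations of base and fiber. After an isotopy they agree on the
tori, and they glue to a covering $M'\to M$.
\end{proof}

\section{Proof of the First Main Theorem}\label{proof1}

We first recall the case of cusps from \cite[Proposition 4.1]{NW03}, in
the form that we need.

\begin{lemma}\label{cusp}
The link of a cusp is finitely covered by the link of a singularity
$z^2=g(x,y)$.
\end{lemma}

\begin{proof}
The link is a torus bundle with monodromy $B\in SL_2(\Z)$ of trace
$\tau\geq3$. For $0\neq x\in\Z^2$ the lattice spanned by $x$ and $Bx$ is
invariant, and $B$ acts on it by
$\left(\begin{smallmatrix}0&-1\\1&\tau\end{smallmatrix}\right)$. The form
$\det(x,Bx)$ takes both signs. So the link is covered by the torus bundle
with this monodromy, with either orientation. These two oriented manifolds
are the links of the cusp with cycle $(\tau)$ and of its dual
\cite[Section 2]{NW03}. The dual has cycle $(3,2,\dots,2)$ of length
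$\tau-2$. It is the double point $z^2+y^3+x^{\tau+4}+xyz=0$ \cite{Ka}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If there is no node, or one node with $\chi(O_v)>0$, then $M$ is covered
by $S^3$, the link of $z^2=x$. If there is one node and $\chi(O_v)=0$,
then $M$ is covered by a circle bundle over a torus with negative Euler
number. This is covered by the bundle with Euler number $-1$, the link of
$z^2=x^3+y^6$. If there are several nodes and all have $\chi(O_v)=0$, then
there are exactly two and $M$ is the link of a quotient-cusp. It is double
covered by the link of a cusp, so Lemma~\ref{cusp} applies.

In the remaining case some node $o$ has $\chi(O_o)<0$. Apply
Lemma~\ref{tree} to the tree $\Gamma(M)$ with root $o$. The vertices of
$T$ over a leaf different from $o$ are leaves. So
Proposition~\ref{double}(b) applies.
\end{proof}

\section{Families of complete intersection curves}\label{fam}

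For graphs with cycles we must replace $\C^2$ by a singularity with a more
complicated nodal model. We obtain it from a family of projective curves,
by a variant of the construction of superisolated singularities \cite{Lu}.

By a \emph{family} we mean a surface $\mathcal C\subset\PP^5\times\C$,
considered near $t=0$, defined by four polynomials $F_i(y;t)$ that are
homogeneous in $y=(y_0,\dots,y_5)$, such that the fiber $C$ over $t=0$ is
a reduced curve. A \emph{reduction} of the family is a modification of
$\mathcal C$, an isomorphism outside the singular points of $C$, on which
the divisor of $t$ is nodal. Each component of this divisor has a degree
in $\PP^5$, which is zero if the component is contracted.

\begin{lemma}\label{cone}
Suppose that a family has a reduction, and let $n\geq1$. Let $G$ be the
dual graph of the divisor of $t$, with the edge weights $1/\ell_f$ and the
masses $\kappa_a=\deg(E_a)/n$. Then there is an isolated complete
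intersection singularity $X\subset\C^6$ with a nodal model whose graph is
a splitting of $G$.
\end{lemma}

\begin{proof}
Choose the coordinates $y_i$ general, and let $\Phi\colon\PP^5\to\PP^5$
raise each coordinate to the $n$-th power. The curve $C'=\Phi^{-1}(C)$ is
reduced. It is smooth over the smooth points of $C$, and $\Phi$ is
\'etale over the singular points. Each component of $C$ has irreducible
preimage, since the inertia groups along it generate the Galois group
$(\Z/n)^5$. Let $l$ be a general linear form, and define $X$ by
\[
F_i(y_0^n,\dots,y_5^n;\,l(y))=0,\qquad i=1,\dots,4 .
\]
The initial forms define $C'$, so $X$ is a complete intersection surface.
Its blow-up $X_1$ at the origin has $C'$ as exceptional Cartier divisor,
with conormal bundle $\OO(1)$. So $X_1$ is smooth at the smooth points of
$C'$.

At a singular point of $C'$ we have $l\neq0$. There the map
$y\mapsto(\Phi[y],l(y))$ identifies the germ of $(X_1,C')$ with a germ of
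$(\mathcal C,C)$. Hence $X$ has an isolated singularity, and copies of the
reduction at these points give a nodal model. Each singular point of $C$
has $n^5$ preimages, and the preimage of a component $C_a$ of $C$ has mass
$n^4\deg C_a$. So we get a splitting of $G$, with degree $n^5$ at the
components of $C$ and degree $1$ at the other vertices.
\end{proof}

Next we describe the singular points that $C$ will have. Let $A$ be a
definite weighted tree with all edge weights equal to $1$. Suppose that it
comes with a finite set $I$ of \emph{ends}, the end $i$ being attached to
the vertex $a(i)$. Choose a root, and let $\alpha,w,N,T,d,\sigma$ be as in
Lemma~\ref{tree}. For a nonzero vector $x\in\Q_{\geq0}^I$ of
\emph{boundary values}, define its \emph{harmonic extension}
\[
U=Q_A^{-1}\sum_{i\in I}x_i\one_{a(i)}>0 .
\]
We call $x$ \emph{admissible} if $d_aw_ax_i$ is an even integer whenever
$a\in T$ lies over $a(i)$. This holds if all $x_i$ are multiples of a
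certain integer depending only on the rooted tree and on $N$.

For admissible $x$, a plane curve germ $\{g=0\}$ has \emph{type} $(A,x)$
if it is a union of smooth branches as follows. For each end $i$ and each
$a\in T$ over $a(i)$ there are $d_aw_ax_i$ branches whose strict
transforms meet $E_a$ transversally. All of these meet the exceptional
divisor at distinct smooth points. So $\alpha w_{a(i)}x_i$ branches belong
to the end $i$. By \eqref{pullback}, the multiplicity of $g$ along $E_a$
is
\begin{equation}\label{mult}
\mu_a=U_a/w_a .
\end{equation}

We say that $\mathbf g\in\C\{z_1,z_2,t\}$ is \emph{equisingular with} $g$
if the following holds after pulling back by $\sigma\times\mathrm{id}$.
The function $\mathbf g$ has the same multiplicities as $g$ along the
exceptional divisors. For all small $t$, its strict transform meets the
exceptional curve transversally, at the same points as that of $g$.

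\begin{lemma}\label{local}
Let $g$ have type $(A,x)$, and let $\mathbf g$ be equisingular with $g$.
Let $m$ be divisible by the multiplicities of $g$ along all exceptional
curves of $\sigma$. Then $Y=\{\mathbf g=t^m\cdot\text{unit}\}$ has a
modification, an isomorphism outside the origin, on which the divisor of
$t$ is nodal and which has the following properties.
\begin{enumerate}
\item Each compact component lies over a vertex of $A$. Each singular
point of the divisor lies over an edge of $A$, or on a branch belonging to
an end.
\item The points over an edge $ab$ have total weight $(\alpha/m)U_aU_b$.
The points on the branches of an end $i$ have total weight
$(\alpha/m)U_{a(i)}x_i$.
\item Each component over $a$ carries a fraction of these totals that is
the same for all edges and ends at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull $Y$ back by $\sigma\times\mathrm{id}$ and normalize. Near a crossing
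of two curves with multiplicities $\mu$ and $\mu'$, the pullback is
$\xi^\mu\xi'^{\mu'}=t^m$ in suitable coordinates. Its normalization
consists of $c=\gcd(\mu,\mu')$ germs $xy=t^\ell$ with $\ell=mc/\mu\mu'$.
So their total weight is $\mu\mu'/m$. At all other points of $t=0$ the
normalization and the divisor of $t$ are smooth. The preimage of an
exceptional curve of multiplicity $\mu$ is a cyclic cover of degree $\mu$,
possibly disconnected. The Galois group permutes its components
transitively, so they share the points over each crossing equally.

Over a $(-2)$-curve between $E_a$ and $E_b$ lie rational curves, each
containing two singular points of the divisor. They form chains, which we
contract. The numbers $\ell$ along a chain add up. The multiplicities
$\mu_a=\mu_0,\mu_1,\dots,\mu_{\ell_{ab}}=\mu_b$ along the string form an
arithmetic progression, so
$\sum_i1/(\mu_i\mu_{i+1})=\ell_{ab}/(\mu_a\mu_b)$. The total weight over
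the $N$ copies of $ab$ is therefore
\[
\frac{N\mu_a\mu_b}{m\ell_{ab}}=\frac{\alpha}{m}U_aU_b .
\]
Each of the $\alpha w_{a(i)}x_i$ branches of the end $i$ contributes
$\mu_{a(i)}/m$. This proves (1) and (2). The $N$ copies of a vertex
$a\neq o$ have equal shares of all edges and ends at $a$, so (3) follows.
\end{proof}

We now link a given curve $D$ to a residual curve $R$, in the sense of
\cite{PS}, so that $R$ meets $D$ at one point only. We fix the following
data.
\begin{itemize}
\item A connected reduced projective curve $D=\bigcup D_v$ with a singular
point $q$. All other singular points $p$ are ordinary double or multiple
points of plane curves, with equations $g_p$.
\item An identification of $(D,q)$ with a plane germ $\{g_D=0\}$, and an
embedded resolution $\sigma$ of this germ in which, after the first step,
only smooth points of the exceptional divisor are blown up. Let $F$ be the
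reduced exceptional divisor. It is the divisor of the maximal ideal.
\item An integral exceptional cycle $Z\geq F$ that has nonpositive
intersection with every exceptional curve. We put
$\iota_v=Z\cdot\widetilde D_v$, where a tilde denotes the strict
transform, and we assume that $\iota_v>0$.
\item An integer $b>0$ with $\deg\omega_D|_{D_v}=b\iota_v$ for all $v$.
\item For each $j\geq1$ a germ $g_j$ whose pullback has exceptional part
$jZ$, and whose strict transform is smooth, transverse to $F$ and disjoint
from $\widetilde D$.
\end{itemize}

\begin{prop}\label{link}
There are positive integers $\eta$ and $s$ such that the following holds
for all large integers $\delta$, with $j=(\delta+3s-6)\eta-b$. Give
positive integers $m_p$ for the singular points of $D$, with $m_q>m_p$ for
$p\neq q$. Then there is a family $\mathcal C$ such that:
\begin{enumerate}
\item $C=D\cup R$, where $R$ is irreducible, $R$ is smooth outside $q$,
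and $R\cap D=\{q\}$;
\item $\deg D_v=\eta\iota_v$ and $\deg R=\delta s^3-\eta\sum\iota_v$;
\item at $p\neq q$ the family is $\{g_p=t^{m_p}\cdot\text{unit}\}$, and at
$q$ it is $\{\mathbf g=t^{m_q}\cdot\text{unit}\}$ with $\mathbf g$
equisingular with $g_Dg_j$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the constants.} Choose $\eta$ so large that every line
bundle $H$ on $D$ with degrees $\eta\iota_v$ is very ample and has $H^1=0$
and $h^0\geq6$ \cite[Theorem 1.1]{CFHR}. Since $D$ has planar
singularities, six general sections of $H$ embed it in $\PP^5$. There is
an integer $r$, depending only on the Hilbert polynomial and so not on
$H$, such that the ideal sheaf $I_D$ is $r$-regular
\cite[Lecture 14]{Mu}. In particular $I_D(r)$ is generated by its
sections, and $H^1(I_D(s))=0$ for $s\geq r$.

Choose $z_0$ and $w_0$ with $Z\leq z_0F$ and $K_\sigma+F\leq w_0F$, where
$K_\sigma$ is the relative canonical divisor. Choose $n$ so large that,
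with $s=r+n$ and $a_0=3s-6$,
\begin{equation}\label{constants}
n\geq2\eta z_0r,\qquad a_0\eta>3b+2w_0,\qquad s^3>-\eta^2Z^2 .
\end{equation}
Every lower bound for $\delta$ below depends only on $D$, $Z$ and these
numbers.

\emph{Step 2: the deformation of $D$.} Let $B=\C[t]/(t^{m_q})$.
Deformations of the singular points of a reduced curve can be prescribed
independently, since the local-to-global obstructions lie in
$H^2(D,T_D)=0$. So there is a flat deformation $\mathcal D$ of $D$ over
$B$ which is $\{g_p=t^{m_p}\}$ at $p\neq q$ and is $\{g_D=0\}$ at $q$. The
germ $g_j$ defines a Cartier divisor $\mathcal R$ on $\mathcal D$,
supported at $q$, of degree $j\iota_v$ on $D_v$.

The bundle $\omega_{\mathcal D/B}(\mathcal R)$ has degree
$(b+j)\iota_v=(\delta+a_0)\eta\iota_v$ on $D_v$. The group of line bundles
of multidegree zero on $\mathcal D$ is divisible, being an extension of
the generalized Jacobian of $D$ by a divisible group (an iterated
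extension of vector spaces). So there is a line bundle $\mathcal H$ with
degrees $\eta\iota_v$ such that
\begin{equation}\label{root}
\mathcal H^{\delta+a_0}\cong\omega_{\mathcal D/B}(\mathcal R).
\end{equation}
Let $H=\mathcal H|_D$. Since $H^1(D,H)=0$, an embedding of $D$ in $\PP^5$
by $H$ lifts to an embedding of $\mathcal D$ in $\PP^5_B$ by $\mathcal H$.

\emph{Step 3: the first three equations.} Let $e_1,e_2,e_3$ be general
forms of degree $r$ vanishing on $D$. They define a surface $S_0$, and
their differentials at $q$ are independent. Let $l$ be a linear form with
$l(q)\neq0$. The sheaf $I_D\mm_q^n(s)$ is generated by its sections. Take
three general sections $e'_i$ of it, and put
\[
f_i=e_il^n+e'_i,\qquad S=\{f_1=f_2=f_3=0\}.
\]
Then $S$ is a smooth surface. At $q$ this is clear, and outside $D$ it
follows from Bertini's theorem. At a point of $D\setminus\{q\}$ the
differentials of the $f_i$ are three general vectors in a space of
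dimension $4$ if $D$ is smooth there, and of dimension $3$ otherwise. They
are dependent in codimension $2$ and $1$ respectively, so for a general
choice they are independent everywhere on $D$. Moreover:
\begin{itemize}
\item[($*$)] on $S$ the forms $e_i$ have no common zero outside $D$, and
near $q$ they lie in $g_D\mm_q^n$.
\end{itemize}
The first assertion holds because the three general sections $e'_i$ have
no common zero on the surface $S_0\setminus D$. The second holds because
$e_i=-e'_i/l^n$ on $S$. Forcing forms of low degree to vanish to high
order at a point is a known way of making Seshadri constants large;
compare \cite{IM}.

Since $H^1(I_D(s))=0$, the $f_i$ lift to forms $F_i$ over $B$ that vanish
on $\mathcal D$. They define a smooth surface $\mathcal S$ over $B$, with
canonical bundle $\OO(a_0)$, on which $\mathcal D$ is a Cartier divisor.
At each singular point of $D$ we lift the two given coordinates from
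$\mathcal D$ to $\mathcal S$. In particular we regard $\sigma$ as a
modification of $S$. Put $\mathcal L=\OO_{\mathcal S}(\delta)(-\mathcal D)$
and $L=\mathcal L|_S$. By adjunction and \eqref{root},
\begin{equation}\label{adj}
\mathcal L|_{\mathcal D}\cong\OO_{\mathcal D}(\mathcal R),\qquad
D\cdot D_v=(b-a_0\eta)\iota_v .
\end{equation}

\emph{Step 4: a vanishing statement.} From now on $I_D$ denotes the ideal
of $D$ in $S$, and $H$ the hyperplane class of $S$. Let
$J=\sigma_*\OO(-jZ-F)$. We claim that
\begin{equation}\label{vanish}
H^1\bigl(S,L\otimes(I_D\cap J)\bigr)=0 .
\end{equation}
Extend $\sigma$ to a log resolution $\widetilde S\to S$ of $D$ by blowing
up the other singular points, and consider the $\Q$-divisor
\[
\mathcal A=\sigma^*\bigl((\delta-a_0)H-\tfrac52D\bigr)-jZ-w_0F .
\]
It has nonnegative degree on the exceptional curves. We have
$F\cdot\widetilde D_v\leq\iota_v$, so \eqref{adj} and \eqref{constants}
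give
\[
\mathcal A\cdot\widetilde D_v
=\tfrac12(a_0\eta-3b)\iota_v-w_0F\cdot\widetilde D_v>0 .
\]
Let $Y\subset S$ be any other irreducible curve. By ($*$) some $e_i$ does
not vanish on $Y$, and hence
$rH\cdot Y\geq D\cdot Y+nF\cdot\widetilde Y$. Both terms on the right are
nonnegative, so
\[
\mathcal A\cdot\widetilde Y\geq
\Bigl(\delta-a_0-\tfrac52r-\frac{(jz_0+w_0)r}{n}\Bigr)H\cdot Y .
\]
By \eqref{constants} the bracket is at least $\delta/2-O(1)$. Also
$\mathcal A^2=(s^3+\eta^2Z^2)\delta^2+O(\delta)$. So $\mathcal A$ is nef
and big for large $\delta$.

The Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{La} now gives $H^1=0$
for
\[
K_{\widetilde S}+\lceil\mathcal A\rceil=
\sigma^*(\delta H-2D)+K_\sigma-\lfloor\tfrac12\sigma^*D\rfloor-jZ-w_0F .
\]
By the Leray spectral sequence its direct image also has $H^1=0$. This
direct image is $L(-D)\otimes J'$ for an ideal $J'$ of finite colength,
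and $J'\subset J$ by the choice of $w_0$. It is thus a subsheaf of finite
colength in $L\otimes(I_D\cap J)$. This proves \eqref{vanish}.

\emph{Step 5: the last equation.} Let $\mathcal J$ be the ideal on
$\mathcal S$ that is generated by $J$ in our coordinates at $q$, and put
$\mathcal I=I_{\mathcal D}\cap\mathcal J$. At $q$ we have
$\mathcal I=(I_D\cap J)\otimes B$. So $\mathcal I$ is flat over $B$, with
special fiber $I_D\cap J$. By \eqref{vanish} we get
$H^1(\mathcal L\otimes\mathcal I)=0$, and
$H^0(\mathcal L\otimes\mathcal I)$ maps onto
$V=H^0(L\otimes(I_D\cap J))$.

By \eqref{adj}, $\mathcal L|_{\mathcal D}$ has a section with divisor
$\mathcal R$. Near $q$ it is a unit times $g_j$, and this expression
extends it to the subscheme defined by $\mathcal I$. So it lifts to a
section $\varsigma$ of $\mathcal L$. This section does not vanish on
$D\setminus\{q\}$, and near $q$ it is a unit times $g_j+\psi$ with
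$\psi\in\mathcal J$. After pulling back by $\sigma$ and dividing by the
equation of $jZ$, the term $\psi$ vanishes on $F$. So $g_D(g_j+\psi)$ is
equisingular with $g_Dg_j$.

We may still change $\varsigma|_S$ by any element of $V$. Let
$k=\lceil(jz_0+1)/n\rceil$. For large $\delta$ we have $k\geq2$ and
$kr<\delta$, by \eqref{constants}. Also $\mm_q^{nk}\subset J$. So by
($*$), $V$ contains $e_i^k$ times any form of degree $\delta-kr$, divided
by the equation of $D$. Hence $V$ has no base points outside $D$ and
defines a birational map. By Bertini's theorems we can choose $\varsigma$
so that its zero curve $R$ on $S$ is irreducible and is smooth outside
$q$.

The product of $\varsigma$ with the equation of $\mathcal D$ is a section
of $\OO_{\mathcal S}(\delta)$. Since $\mathcal S$ is a complete
intersection, it comes from a form $F_4$ of degree $\delta$ over $B$. Lift
the coefficients of $F_1,\dots,F_4$ to polynomials in $t$, and add a
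general multiple of $t^{m_q}l^\delta$ to $F_4$. The resulting family has
the stated form at $q$. It has the stated form at $p\neq q$ because
$m_q>m_p$. Finally $C$ has degree $\delta s^3$, which gives (2).
\end{proof}

\section{Proof of the Second Main Theorem}\label{proof2}

\begin{thm}\label{graphs}
Every definite weighted graph $\Gamma$ is covered by the graph of a nodal
model of an isolated complete intersection singularity in $\C^6$.
\end{thm}

\begin{proof}
If $\Gamma$ has one vertex, Lemma~\ref{tree} applies. So assume that
$\Gamma$ has edges. For a sufficiently divisible integer $L$, replace each
edge $e$ by $Lc_e$ edges of weight $1$, and replace each $k_v$ by $Lk_v$.
This is a definite splitting of $\Gamma$. So we may assume that all
$c_e=1$, and that adjacent vertices are joined by an even number of edges,
at least four. Write $Q=Q_\Gamma$ and fix a vertex $v_0$.

\emph{Step 1: the trees.} Let $A$ be a finite subtree of the universal
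cover of $\Gamma$, with the lifted weights. Its ends are the edges $i$
having exactly one vertex $a(i)$ in $A$. We say that $i$ \emph{points to}
the image $v(i)\in\Gamma$ of its other vertex. The tree $A$ is definite,
as one sees by lifting the positive vector $Q^{-1}(1,\dots,1)$.

Because all edges are multiple, any path without backtracking in the
universal cover can be continued, still without backtracking, until its
last edge lies over a prescribed oriented edge of $\Gamma$. Take many
distinct paths of the same length from one base vertex, continue them in
this way, and remove their last edges. We obtain a tree $A_q$ with a set
$I_R$ of ends such that:
\begin{itemize}
\item all ends in $I_R$ point to $v_0$, and exactly one of them lies over
each edge at $v_0$;
\item for every vertex $v$, some end outside $I_R$ points to $v$.
\end{itemize}
For each vertex $v$, let $A_v$ be the tree consisting of one lift of $v$.
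We let $p$ run over $q$ and the vertices of $\Gamma$. We root each $A_p$
and write $\alpha_p$ for its constant $\alpha$. A germ of type $(A_v,x)$
is an ordinary multiple point.

Let $U^R$ be the harmonic extension on $A_q$ of the boundary values that
equal $x_0>0$ on $I_R$ and $0$ on the other ends. Define positive vectors
$\gamma$ and $u$ by
\[
\gamma_v=\sum_{i\notin I_R,\ v(i)=v}U^R_{a(i)},\qquad u=Q^{-1}\gamma ,
\]
the sum being over ends of $A_q$. The vector $u$ is proportional to $x_0$.
So we can fix $x_0$ such that all boundary values taken from the numbers
$u_v$ and the integer multiples of $x_0$ are admissible, for all the trees
$A_p$.

Since $Qu=\gamma>0$ and $Q_{A_q}^{-1}>0$, the function $U^R$ is at most
the lift of $x_0u/u_{v_0}$. Therefore
\begin{equation}\label{theta}
\theta:=k_{v_0}x_0-\sum_{i\in I_R}U^R_{a(i)}
\geq\frac{x_0\gamma_{v_0}}{u_{v_0}}>0 .
\end{equation}

\emph{Step 2: the curve $D$.} The curve $D$ has one component $D_v$ for
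each vertex of $\Gamma$, and the following singular points.
\begin{itemize}
\item For each edge $e=vw$ there is a double point where $D_v$ meets
$D_w$.
\item For each $p$ there is a point of type $(A_p,x)$, where $x_i=0$ for
$i\in I_R$ and $x_i=u_{v(i)}$ for all other ends. The branches of the end
$i$ lie on $D_{v(i)}$.
\end{itemize}
Such a curve is obtained by gluing smooth curves along finite subschemes
\cite[Chapter IV]{Se}. The genera $\pi_v$ of these smooth curves are
arbitrary.

At $q$, let $g_j$ be a general germ whose boundary values are $jx_0$ on
$I_R$ and $0$ elsewhere. Its exceptional part is $jZ$ for a fixed cycle
$Z$. By \eqref{mult},
\begin{equation}\label{iota}
\iota_v=Z\cdot\widetilde D_v=\alpha_qu_v\gamma_v .
\end{equation}
The degree of $\omega_D$ on $D_v$ is $2\pi_v-2$ plus the sum, over all
branches of $D_v$ at singular points, of the intersection number of the
branch with all other branches at that point. This sum is even, because
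the branches come in groups of even size with equal contributions. So for
a large even integer $b$ we can choose the $\pi_v$ such that
$\deg\omega_D|_{D_v}=b\iota_v$.

Proposition~\ref{link} now gives $\eta$ and $s$. We let $\delta$ be large,
so that $j$ is large. The degrees $\deg D_v$ and $\deg R$ in that
proposition do not depend on the exponents $m_p$, which we have yet to
choose.

\emph{Step 3: a covering of $\Gamma$.} We define a graph $\mathcal G$. Its
vertices are the $D_v$, a vertex $R$, and the vertices of all the $A_p$.
It has the edges of the $A_p$, and an edge from $D_v$ to $D_w$ for each
edge $e=vw$ of $\Gamma$. In addition each end $i$ is an edge, going from
$a(i)$ to $R$ if $i\in I_R$ and to $D_{v(i)}$ otherwise. There is a
natural map $\phi\colon\mathcal G\to\Gamma$ with $\phi(R)=v_0$. Put
$U(D_v)=u_v$ and $U(R)=jx_0$, and extend $U$ harmonically over each $A_p$.

Let $\Delta$ and $\epsilon_p$ be positive rational parameters. Let
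$n_p(v)$ and $n_p(e)$ be the numbers of vertices and edges of $A_p$ over
$v$ and $e$, and put $\bar n=\sum_p\epsilon_pn_p$. Give the vertices,
edges and ends of $A_p$ the degree $\epsilon_p$. Give $R$ the degree
$\epsilon_q$. Give $D_v$ and the edge over $e=vw$ between $D_v$ and $D_w$
the degrees
\[
d(D_v)=\Delta-\bar n(v)-\epsilon_q(\one_{v_0})_v,\qquad
\epsilon_e=\Delta-\bar n(v)-\bar n(w)+\bar n(e).
\]
The tree $A_p$ has $n_p(w)-n_p(e)$ ends over $e$ that point to $v$. It
follows that, for each vertex $a$ of $\mathcal G$ and each edge $e$ at
$\phi(a)$, the degrees of the edges at $a$ over $e$ add up to the degree
of $a$. Define the weights of $\mathcal G$ by
\[
c_f=d(f)U_aU_b\quad(f=ab),\qquad k_a=d(a)k_{\phi(a)}U_a^2 .
\]
If all degrees are positive, then $\phi$ is a covering with scale $U$. The
vertices of the $A_p$ have mass zero, because $U$ is harmonic there.

\emph{Step 4: the masses.} We choose the parameters so that
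\begin{equation}\label{masses}
\kappa(D_v)=\rho\deg D_v,\qquad \kappa(R)=\rho\deg R
\end{equation}
for some rational $\rho>0$. By definition
\[
\frac{\kappa(D_v)}{u_v}=d(D_v)k_vu_v-\sum_{e=vw}\epsilon_eu_w
-\sum_p\epsilon_p\sum_iU_{a(i)},
\]
where $i$ runs over the ends of $A_p$ attached to $D_v$. This is linear in
the parameters. The coefficient of $\Delta$ is $(Qu)_v=\gamma_v$. On $A_w$
the function $U$ has the value $u_w-\gamma_w/k_w$, and it follows that the
coefficient of $\epsilon_w$ is $-Q_{vw}\gamma_w/k_w$. On $A_q$ the
function $U-jU^R$ does not depend on $j$. So the coefficient of
$\epsilon_q$ is $-(j\gamma_v+\beta_v)$ for a vector $\beta$ independent of
$j$.

Put $\epsilon_q=1/j$ and $\zeta_w=\epsilon_w\gamma_w/k_w$. Then
\[
\frac{\kappa(D_v)}{u_v}=(\Delta-1)\gamma_v-(Q\zeta)_v-\frac{\beta_v}{j},
\qquad \kappa(R)=x_0(j\theta-\theta'),
\]
with $\theta'$ independent of $j$. By \eqref{theta}, the number
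$\rho=\kappa(R)/\deg R$ is positive for large $j$. By \eqref{iota} we have
$\deg D_v=\eta\alpha_qu_v\gamma_v$. So \eqref{masses} holds if we put
\[
\Delta=1+\rho\eta\alpha_q+\tau,\qquad \zeta=\tau u-\frac1jQ^{-1}\beta ,
\]
for any rational $\tau$. Fix $\tau>0$ such that
$\tau k_vu_v/\gamma_v<1/8$ for all $v$. As $j\to\infty$, the number
$\epsilon_v$ tends to $\tau k_vu_v/\gamma_v$. So for large $j$ the
$\epsilon_v$ are bounded below by a positive constant, $\bar n(v)<1/4$,
and all $\epsilon_e$ and $d(D_v)$ exceed $1/2$. In particular all degrees
are positive.

\emph{Step 5: the singularity.} For a positive integer $\Lambda$ put
\[
m_p=\frac{\Lambda\alpha_p}{\epsilon_p},\qquad
m_e=\frac{\Lambda}{\epsilon_eu_vu_w}\quad(e=vw),\qquad
n=\frac{\Lambda}{\rho}.
\]
Here $m_e$ is the exponent at the double point belonging to $e$. We have
$m_q/\Lambda=\alpha_qj$, while the other quotients $m_p/\Lambda$ and
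$m_e/\Lambda$ are bounded as $j\to\infty$. So we can fix $\delta$ so large
that $m_q$ is strictly the largest exponent. We then choose $\Lambda$ so
that all these numbers are integers and the $m_p$ are as divisible as
Lemma~\ref{local} requires.

Let $\mathcal C$ be the family of Proposition~\ref{link}. The germ
$g_Dg_j$ has type $(A_q,x)$, with the boundary values used in Step 3. So
Lemma~\ref{local} gives a reduction of $\mathcal C$, whose dual graph $G$
maps to $\mathcal G$. By the choice of the exponents, the total weight
over each edge $f$ of $\mathcal G$ is $c_f/\Lambda$. Give $G$ the masses
of Lemma~\ref{cone}. By \eqref{masses}, the components $D_v$ and $R$ then
have masses $\kappa(D_v)/\Lambda$ and $\kappa(R)/\Lambda$. The other
components have mass zero. Together with Lemma~\ref{local}(3), this shows
that $G$ is a splitting of $\mathcal G$. Lemma~\ref{cone} gives a
singularity $X\subset\C^6$ with a nodal model whose graph is a splitting
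of $G$. Composing with $G\to\mathcal G\to\Gamma$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1} and Lemma~\ref{cusp}, we may assume that the
resolution graph of the link $M$ contains both a cycle and a node. Then
$M$ is not Seifert fibered and is not covered by a torus bundle. It has a
finite cover in which all Seifert pieces have orientable base orbifolds of
negative Euler characteristic and no piece is glued to itself
\cite[Section 2]{N01}. This cover is again a singularity link, so we may
replace $M$ by it. Apply Theorem~\ref{graphs} to $\Gamma(M)$, and then
Proposition~\ref{double}(a). The result is an isolated complete
intersection singularity in $\C^6\times\C$ whose link covers $M$.
\end{proof}

\begin{cor}
Every normal surface singularity has a finite cover, ramified only at the
singular point, with the following properties.
\begin{enumerate}
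\item Its minimal good resolution graph is that of an isolated complete
intersection singularity.
\item Its link, with the canonical contact structure, has a simply
connected Stein filling with vanishing first Chern class.
\end{enumerate}
\end{cor}

\begin{proof}
Extend the covering of Theorem~\ref{thm2} to a cover of the singularity.
The oriented link determines the minimal good resolution graph \cite{N81},
which gives (1). It also determines the canonical contact structure up to
contactomorphism \cite{CNP}. So the Milnor fiber of the complete
intersection is a Stein filling. It is simply connected \cite{Ha}, and its
normal bundle in $\C^7$ is trivial. This gives (2).
\end{proof}

\begin{thebibliography}{CFHR99}

\bibitem[And04]{An} D.~E. Anderson, \emph{A cusp singularity with no
Galois cover by a complete intersection}, Proc. Amer. Math. Soc.
\textbf{132} (2004); arXiv:math/0109112.

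\bibitem[CFHR99]{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek and M.~Reid,
\emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154}
(1999), 185--220.

\bibitem[CNP06]{CNP} C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu,
\emph{Milnor open books and Milnor fillable contact $3$-manifolds},
Topology \textbf{45} (2006), 673--689.

\bibitem[EEK82]{EEK} A.~L. Edmonds, J.~H. Ewing and R.~S. Kulkarni,
\emph{Torsion free subgroups of Fuchsian groups and tessellations of
surfaces}, Invent. Math. \textbf{69} (1982), 331--346.

\bibitem[Ham71]{Ha} H.~Hamm, \emph{Lokale topologische Eigenschaften
komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem[IM14]{IM} A.~Ito and M.~Miura, \emph{Seshadri constants and
degrees of defining polynomials}, Math. Ann. \textbf{358} (2014),
465--476.

\bibitem[Kar77]{Ka} U.~Karras, \emph{Deformations of cusp singularities},
Proc. Sympos. Pure Math. \textbf{30}, Part 1, Amer. Math. Soc., 1977,
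37--44.

\bibitem[Laz04]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry
II}, Springer, 2004.

\bibitem[Lip69]{Li} J.~Lipman, \emph{Rational singularities, with
applications to algebraic surfaces and unique factorization}, Publ. Math.
IH\'ES \textbf{36} (1969), 195--279.

\bibitem[LMN05]{LMN} I.~Luengo-Velasco, A.~Melle-Hern\'andez and
A.~N\'emethi, \emph{Links and analytic invariants of superisolated
singularities}, J. Algebraic Geom. \textbf{14} (2005), 543--565.

\bibitem[Lue87]{Lu} I.~Luengo, \emph{The $\mu$-constant stratum is not
smooth}, Invent. Math. \textbf{90} (1987), 139--152.

\bibitem[Mum66]{Mu} D.~Mumford, \emph{Lectures on curves on an algebraic
surface}, Ann. of Math. Studies \textbf{59}, Princeton, 1966.

\bibitem[Neu81]{N81} W.~D. Neumann, \emph{A calculus for plumbing applied
to the topology of complex surface singularities and degenerating complex
curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

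\bibitem[Neu83]{N83} W.~D. Neumann, \emph{Abelian covers of
quasihomogeneous surface singularities}, Proc. Sympos. Pure Math.
\textbf{40}, Part 2, Amer. Math. Soc., 1983, 233--243.

\bibitem[Neu97]{N97} W.~D. Neumann, \emph{Commensurability and virtual
fibration for graph manifolds}, Topology \textbf{36} (1997), 355--378.

\bibitem[Neu01]{N01} W.~D. Neumann, \emph{Immersed and virtually embedded
$\pi_1$-injective surfaces in graph manifolds}, Algebr. Geom. Topol.
\textbf{1} (2001), 411--426.

\bibitem[NW03]{NW03} W.~D. Neumann and J.~Wahl, \emph{Universal abelian
covers of quotient-cusps}, Math. Ann. \textbf{326} (2003), 75--93.

\bibitem[NW05]{NW05} W.~D. Neumann and J.~Wahl, \emph{Complete
intersection singularities of splice type as universal abelian covers},
Geom. Topol. \textbf{9} (2005), 699--755.

\bibitem[Oku06]{Ok} T.~Okuma, \emph{Universal abelian covers of certain
surface singularities}, Math. Ann. \textbf{334} (2006), 753--773.

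\bibitem[Ped11]{Pe} H.~M. Pedersen, \emph{Splice diagram determining
singularity links and universal abelian covers}, Geom. Dedicata
\textbf{150} (2011), 75--104.

\bibitem[PS74]{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des
vari\'et\'es alg\'ebriques I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[Ser88]{Se} J.-P. Serre, \emph{Algebraic groups and class fields},
Springer, 1988.

\bibitem[Ste09]{St} J.~Stevens, \emph{Universal abelian covers of
superisolated singularities}, Math. Nachr. \textbf{282} (2009),
1195--1215.

\end{thebibliography}

\end{document}
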